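\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\title{The support theorem for radiation fields on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
  In this paper we prove that Helgason's support theorem holds for the
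  Friedlander radiation field on every scattering manifold. Rapidly
  decaying initial data whose radiation fields vanish near spacelike
  infinity are compactly supported, in exactly the set suggested by
  finite speed of propagation. This answers a question of S\'a Barreto,
  who had treated warped products. The main step is a unique
  continuation theorem from arbitrarily small neighborhoods of spacelike
  infinity for static wave operators, in a setting where
  pseudoconvexity fails. We derive it from a radial energy estimate that
  holds modulo polynomials in time, uniformly in their degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we extend Helgason's support theorem from the Radon
transform to the radiation field of an arbitrary scattering manifold. We
show that rapidly decaying initial data whose radiation fields vanish
near spacelike infinity must be compactly supported, and we find the
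sharp bound on their support. This settles a question posed by S\'a
Barreto in 2007~\cite[Question 1.1]{SB08}. Along the way we prove a
unique continuation theorem from spacelike infinity for wave operators
that are static but have no other symmetry.

On $\R\times\R^{n}$, the radiation field of the wave with initial data
$(0,\psi)$ is a derivative, of fractional order when $n$ is even, of the
Radon transform of $\psi$~\cite{Fri80,LP89}. Helgason's
theorem~\cite{Hel99} concerns continuous functions $\psi$ that decay
faster than every power of $|z|$. It states that if $\psi$ integrates to
zero over every hyperplane missing a closed ball, then $\psi$ is
supported in that ball. No finite rate of decay is enough for this
conclusion.

A \emph{scattering manifold}~\cite{Mel94}, also called an asymptotically
Euclidean or asymptotically conic manifold, is the interior of a compact
connected manifold $X$ with boundary, equipped with a metric that has the
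form
\begin{equation*}
  g=\frac{dx^{2}}{x^{4}}+\frac{h}{x^{2}}=dr^{2}+r^{2}h,\qquad r=1/x,
\end{equation*}
in a collar $[0,x_{1})_{x}\times\pd X$. Here $h$ is a family of metrics
on $\pd X$ depending smoothly on $x\in[0,x_{1})$. We let $n\geq2$ be the
dimension and extend $r$ to a positive smooth function in the interior.
If $u$ solves
\begin{equation}
  \label{eq:IVP}
  (\pd_{t}^{2}-\Delta_{g})u=0,\qquad (u,\pd_{t}u)|_{t=0}=(\phi,\psi),
\end{equation}
with smooth compactly supported data, its forward and backward radiation
fields are
\begin{equation}
  \label{eq:rad}
  \rad_{\pm}(\phi,\psi)(s,\omega)=\lim_{r\to\infty}r^{\frac{n-1}{2}}\,
  \pd_{t}u(s\pm r,r,\omega),\qquad (s,\omega)\in\R\times\pd X.
\end{equation}
The maps $\rad_{\pm}$ extend to bounded operators from the space of
finite energy data to $L^{2}(\R\times\pd X)$, and they intertwine the wave
group with translation in $s$~\cite{Fri01,SB03}.

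Let $Y$ be a nonempty union of components of $\pd X$. The renormalized
distance from a point $z$ to $Y$ is
\begin{equation*}
  d_{Y}(z)=\dist\big(z,\{r=R\}\times Y\big)-R,
\end{equation*}
which does not depend on $R$ once $R$ is large. In the collar of $Y$ it
equals $-r$. Our main result is the following:

\begin{theorem}
  \label{thm:support}
  Let $(X,g)$ be a scattering manifold and let $s_{0}\in\R$. Suppose
  that $r^{N}\phi\in H^{1}$ and $r^{N}\psi\in L^{2}$ for every $N$. Then
  the following are equivalent:
  \begin{itemize}
  \item[(a)] $\rad_{+}(\phi,\psi)=0$ on $\{s<s_{0}\}\times Y$ and
    $\rad_{-}(\phi,\psi)=0$ on $\{s>-s_{0}\}\times Y$;
  \item[(b)] $\phi=\psi=0$ on $\{d_{Y}<s_{0}\}$.
  \end{itemize}
\end{theorem}

For odd solutions one radiation field determines the other, and we obtain
the statement asked for in~\cite{SB08}:

\begin{corollary}
  \label{cor:question}
  Let $(X,g)$ be a scattering manifold, let $0<x_{0}<x_{1}$, and suppose
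  that $\psi\in C^{\infty}(X)$ vanishes to infinite order at $\pd X$. If
  $\rad_{+}(0,\psi)=0$ for $s<-1/x_{0}$, then $\psi=0$ for $x<x_{0}$.
\end{corollary}

S\'a Barreto proved this in two cases: when $\psi$ is known beforehand to
have compact support~\cite{SB03}, and when $n\geq3$ and $g$ is a warped
product near infinity~\cite{SB08}. A result localized in $\omega$ appears
in~\cite{SB13}. On asymptotically hyperbolic and complex hyperbolic
manifolds the support theorem is known for general metrics and needs no
rapid decay~\cite{SB05,GSB08,HSB15}. By contrast, on every scattering
manifold there are counterexamples with any finite rate of decay
(Proposition~\ref{prop:finite}).

Theorem~\ref{thm:support} rests on a uniqueness theorem for a wider class
of operators. Let $Y$ now be any closed manifold with a fixed smooth
positive density $d\omega$. For a metric $k$ on $Y$, let $\Lambda_{k}$ be
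the self-adjoint operator on $L^{2}(Y,d\omega)$ with quadratic form
$\int|d_{\omega}v|_{k}^{2}\,d\omega$. On $\R\times(r_{0},\infty)\times Y$
we consider
\begin{equation}
  \label{eq:P}
  P=\pd_{t}^{2}-\pd_{r}^{2}+\Lambda_{k(r)}+b_{0}\pd_{t}+b_{1}\pd_{r}+b+c.
\end{equation}
Here $k(r)$ is a smooth family of metrics, $b_{0},b_{1},c$ are smooth
complex functions, and $b$ is a smooth complex vector field tangent to
$Y$. \emph{All of them are independent of $t$.} We assume that there are
constants $L_{0}\geq0$ and $\gamma\in\R$ such that, for large $r$,
\begin{gather}
  \label{eq:convex}
  \pd_{r}k\geq\frac{2}{r+L_{0}}\,k,\\
  \label{eq:lot}
  |b_{0}|+|b_{1}|+|b|_{k}\leq Cr^{-3/2},\qquad
  |r^{2}c-\gamma|\leq C/\log r.
\end{gather}
Condition~\eqref{eq:convex} says that the level sets of $r$ have
principal curvatures at least $1/(r+L_{0})$. It places no upper bound on
the growth of $k$. The wave operator of a scattering manifold is
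conjugate near infinity to an operator of this type. The wedges
\begin{equation*}
  \W(s_{0})=\{(t,r,\omega): r>r_{0},\ |t|<r+s_{0}\}
\end{equation*}
shrink to spacelike infinity as $s_{0}\to-\infty$.

\begin{theorem}
  \label{thm:uc}
  Suppose that $P$ satisfies~\eqref{eq:convex} and~\eqref{eq:lot}, and
  let $s_{0}\in\R$. Let $u\in L^{2}_{\mathrm{loc}}(\W(s_{0}))$ solve
  $Pu=0$, and suppose that for some $R$ and every $N$,
  \begin{equation*}
    \int_{\W(s_{0})\cap\{r>R\}}r^{N}|u|^{2}\,dt\,dr\,d\omega<\infty.
  \end{equation*}
  Then $u=0$ in $\W(s_{0})$.
\end{theorem}

The closest earlier result is due to
Alexakis--Schlue--Shao~\cite{ASS16} (see also
Alexakis--Shao~\cite{AS15}), who allow coefficients depending on time.
For perturbations of Minkowski space they require infinite order
vanishing on more than half of future and past null infinity, which
corresponds to $s_{0}>0$. They reach every $s_{0}$ when the spacetime has
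positive mass. Helgason's theorem lies in the remaining regime, with zero
mass and $s_{0}<0$. As far as we know, Theorem~\ref{thm:uc} is new there
even for $\pd_{t}^{2}-\Delta+V(z)$ on $\R\times\R^{n}$ with a general
Schwartz potential $V$.

\begin{remark}
  \label{rem:rays}
  The difficulty is already visible in Minkowski space. Along a light
  ray that is closest to the origin at $t=0$, the quantity $r-|t|$ tends
  to zero. If $s_{0}<0$, there are thus rays arbitrarily far out that
  cross $\W(s_{0})$ and leave it in both directions, and so never reach
  the part of null infinity where we have information. Correspondingly,
  the hypersurfaces $(r+s_{0})^{2}-t^{2}=\mathrm{const}>0$ are not
  pseudoconvex, and local uniqueness across them fails for suitable
  time-dependent potentials~\cite{Ali83}. For static operators, the
  theorem of Tataru~\cite{Tat95} does not need pseudoconvexity, but it
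  needs an open set on which the solution vanishes. Our task is to
  produce one.
\end{remark}

Our starting point is the work of Baskin--Wang~\cite{BW14} on the
Schwarzschild spacetime. They show that the decay of the data at spatial
infinity governs the regularity of the solution at null infinity, where a
vanishing radiation field then forces vanishing to infinite order. They
prove their support theorem, for compactly supported data, by treating
$r$ as the evolution variable. This is done one spherical harmonic at a
time, because the energy for the evolution in $r$ contains
$|d_{\omega}u|^{2}$ with the wrong sign.

We follow the same two steps without separating variables. The energy is
then indefinite, but condition~\eqref{eq:convex} makes it monotone on a
cone $|t|\leq r+L$ with $L$ large. This cone is wider than the wedge, so
$u$ must be cut off, and the cutoff produces an error within a fixed
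distance $d$ of the boundary of the cone. If we integrate $a$ times in
$t$, the error becomes $O(d^{a}/a!)$ plus a polynomial in $t$ of degree
less than $a$, over which we have no control. The main new observation is
that the energy estimate holds \emph{modulo} such polynomials, with a
constant independent of $a$. Letting $a\to\infty$ then shows that $u$
vanishes outside a hyperboloid.

Several ingredients have precedents. For $a=0$ our estimate is a Carleman
estimate with the Lorentzian weight used in~\cite{ASS16,AS15}, and its
proof by a monotone radial functional is in the tradition of
Kato~\cite{Kat59}. The operator $\pd_{t}^{-a}$ suppresses high time
frequencies, as the Gaussian multiplier does in~\cite{Tat95}. Polynomials
in $t$ also appear in the description of non-radiative waves on Minkowski
space by Kenig--Lawrie--Liu--Schlag~\cite{KLLS15} and
C\^ote--Laurent~\cite{CL24}.

Section~\ref{sec:coords} describes the coordinates in which we work, and
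Section~\ref{sec:decay} shows that a vanishing radiation field implies
rapid decay in the wedge. Section~\ref{sec:estimate} contains the
estimate modulo polynomials. In Section~\ref{sec:support} we prove
Theorems~\ref{thm:uc} and~\ref{thm:support}, give a version for
potentials and long-range metrics, and discuss counterexamples.

\subsection{Notation}
\label{sec:notation}

The subscripts $t,r,\sigma,y$ denote partial derivatives, and
$\langle s\rangle=(1+s^{2})^{1/2}$. Inequalities between metrics are
inequalities of quadratic forms. A function or tensor is
\emph{$O(r^{-m})$ in $C^{\infty}(Y)$} if it and each of its derivatives
along $Y$ are $O(r^{-m})$ as $r\to\infty$. We say that $f$ is
\emph{rapidly decreasing in $L^{2}$} on a set if $r^{N}f$ is square
integrable there, with respect to $dt\,dr\,d\omega$, for every $N$.

For functions on $[-1,1]_{y}\times Y$ and an integer $\beta\geq0$ we set
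\begin{equation*}
  \langle v,w\rangle_{\beta}=\int_{Y}\int_{-1}^{1}v\,\overline{w}\,
  (1-y^{2})^{\beta}\,dy\,d\omega,\qquad
  \|v\|_{\beta}^{2}=\langle v,v\rangle_{\beta}.
\end{equation*}
These norms decrease as $\beta$ increases. Let $\cP_{a}$ be the space of
polynomials in $y$ of degree less than $a$ with coefficients in
$L^{2}(Y)$. The associated quotient norm is
\begin{equation*}
  [v]_{a,\beta}=\inf_{p\in\cP_{a}}\|v-p\|_{\beta}.
\end{equation*}

\section{Coordinates near spacelike infinity}
\label{sec:coords}

In this section we put geometric wave operators in the form~\eqref{eq:P}
and then write $P$ in coordinates adapted to dilations.

Let $g=dr^{2}+r^{2}h(r)$ on $(r_{0},\infty)\times Y$, and let
$V(r,\omega)$ be a smooth complex potential. Suppose that for some metric
$h_{0}$, some $\epsilon\in(0,1/2]$, and $j=0,1,2$,
\begin{equation}
  \label{eq:geom}
  \begin{gathered}
    (r\pd_{r})^{j}(h-h_{0})\ \text{ and }\ r^{2}V\ \text{ are }\
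    O(r^{-\epsilon})\text{ in }C^{\infty}(Y),\\
    \pd_{r}h\geq-L_{0}r^{-2}h\quad\text{for large }r.
  \end{gathered}
\end{equation}
A scattering metric satisfies~\eqref{eq:geom} because $h$ is smooth in
$1/r$. Set $k=r^{2}h$, let $d\omega$ be the Riemannian density of
$h_{0}$, and write the Riemannian density of $g$ as $J^{2}\,dr\,d\omega$.
Then $J=r^{(n-1)/2}(1+O(r^{-\epsilon}))$ and
\begin{equation}
  \label{eq:conjugate}
  J(\pd_{t}^{2}-\Delta_{g}+V)J^{-1}=\pd_{t}^{2}-\pd_{r}^{2}+\Lambda_{k}+c,
\end{equation}
where
\begin{equation*}
  c=V+\frac{J_{rr}-\Lambda_{k}J}{J}
  =\frac{(n-1)(n-3)}{4r^{2}}+O(r^{-2-\epsilon})\quad\text{in }C^{\infty}(Y).
\end{equation*}
Hence~\eqref{eq:lot} holds. So does~\eqref{eq:convex}, since
$2r^{-1}-L_{0}r^{-2}\geq2(r+L_{0})^{-1}$ for $r\geq L_{0}$.

We now return to a general $P$ satisfying~\eqref{eq:convex}
and~\eqref{eq:lot}. Fix $R>\max\{r_{0},2\}$ so that both conditions hold
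for $r\geq R$, and fix any $L\geq L_{0}+1$. On the truncated cone
\begin{equation*}
  \Omega=\{(t,r,\omega): r\geq R,\ |t|\leq r+L\}
\end{equation*}
we use the functions
\begin{equation*}
  \rho=r+L,\qquad \sigma=\log\rho,\qquad y=t/\rho.
\end{equation*}
Then $\Omega=[\sigma_{0},\infty)_{\sigma}\times[-1,1]_{y}\times Y$ with
$\sigma_{0}=\log(R+L)>0$, and $(y,\omega)$ parametrize the blow-up of
spacelike infinity. Because $\rho\pd_{t}=\pd_{y}$ and
$\rho\pd_{r}=\pd_{\sigma}-y\pd_{y}$, we have
\begin{equation*}
  \rho^{2}(\pd_{r}^{2}-\pd_{t}^{2})=\pd_{\sigma}^{2}
  -(2y\pd_{y}+1)\pd_{\sigma}-(1-y^{2})\pd_{y}^{2}+2y\pd_{y}.
\end{equation*}
For an integer $\beta\geq1$ let $Q=-\rho^{\beta+2}P\rho^{-\beta}$.
Replacing $\pd_{\sigma}$ by $\pd_{\sigma}-\beta$ above gives
\begin{equation}
  \label{eq:Q}
  Q=\pd_{\sigma}^{2}-T\pd_{\sigma}+G+\beta(\beta+1)-\gamma
  -\rho^{2}\Lambda_{k}-B,
\end{equation}
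where
\begin{align*}
  T&=2y\pd_{y}+2\beta+1,\qquad
  G=-(1-y^{2})^{-\beta}\pd_{y}(1-y^{2})^{\beta+1}\pd_{y},\\
  B&=\rho b_{0}\pd_{y}+\rho b_{1}(\pd_{\sigma}-y\pd_{y}-\beta)
  +\rho^{2}b+(\rho^{2}c-\gamma).
\end{align*}
On smooth functions $G$ is symmetric for
$\langle\cdot,\cdot\rangle_{\beta}$, and integration by parts in $y$
yields
\begin{equation}
  \label{eq:TG}
  \langle Gv,v\rangle_{\beta}=\|v_{y}\|_{\beta+1}^{2},\qquad
  \re\langle Tv,v\rangle_{\beta}=2\beta\|v\|_{\beta-1}^{2}.
\end{equation}
The second identity uses
\begin{equation*}
  (2\beta+1)(1-y^{2})^{\beta}-\pd_{y}\big(y(1-y^{2})^{\beta}\big)
  =2\beta(1-y^{2})^{\beta-1}.
\end{equation*}

\section{Existence of the radiation field and decay at null infinity}
\label{sec:decay}

In this section we show that a solution with rapidly decaying data and no
radiation decays rapidly throughout a wedge. Results of this kind appear
in~\cite{Fri01} for compactly supported data, in~\cite{SB08} for warped
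products, and in~\cite{BW14} for the Schwarzschild spacetime. We assume
that $P$ has the form~\eqref{eq:P} and that, for some metric $h_{0}$,
some $\gamma\in\R$, and some $\epsilon\in(0,1/2]$,
\begin{equation}
  \label{eq:conic}
  r^{-2}k-h_{0},\quad rb_{0},\quad rb_{1},\quad r^{2}b,\quad r^{2}c-\gamma
  \quad\text{are }O(r^{-\epsilon})\text{ in }C^{\infty}(Y).
\end{equation}
This holds for the operators~\eqref{eq:conjugate}.

\begin{proposition}
  \label{prop:decay}
  Suppose that $P$ satisfies~\eqref{eq:conic}. Let $u$ be a smooth
  solution of $Pu=0$ in $\W(s_{0})$ whose Cauchy data at $t=0$, together
  with all their derivatives, are $O(r^{-N})$ for every $N$. Then the
  limits
  \begin{equation*}
    \rad_{\pm}u(s,\omega)=\lim_{r\to\infty}u_{t}(s\pm r,r,\omega),
    \qquad \pm s<s_{0},
  \end{equation*}
  exist. If both vanish identically, then $u=O(r^{-N})$ as $r\to\infty$
  in $\W(s_{1})$, for every $N$ and every $s_{1}<s_{0}$.
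\end{proposition}

The hypotheses are preserved by time reversal, so it is enough to treat
$t\geq0$. Fix $s_{1}<s_{0}$ and $R>\max\{r_{0},1,|s_{1}|\}$, and let
\begin{equation*}
  \cD=\{(t,r): t\geq0,\ r\geq R,\ t-r\leq s_{1}\}.
\end{equation*}
On $\cD$ we have $t\leq2r$ and $1+t\leq3r$. For $m\in\R$, let $\cA^{m}$
consist of the smooth functions $f$ on $\cD\times Y$ such that, for all
$j$ and $N$,
\begin{equation*}
  \|f(t,r,\cdot)\|_{H^{j}(Y)}\leq C_{j,N}\,r^{-m}\langle t-r\rangle^{-N}.
\end{equation*}

\begin{lemma}
  \label{lem:rough}
  There is an $m\in\R$ such that $u,u_{t},u_{r}\in\cA^{m}$.
\end{lemma}

\begin{proof}
  Let $U=(1+\Lambda_{h_{0}})^{j}u$. The coefficients of
  $\Lambda_{k}-r^{-2}\Lambda_{h_{0}}$ are $O(r^{-2-\epsilon})$ in
  $C^{\infty}(Y)$. The commutator of $\Lambda_{k}$ with
  $(1+\Lambda_{h_{0}})^{j}$ therefore has order $2j+1$ and coefficients
  of the same size. Elliptic regularity on $Y$ gives
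  \begin{equation*}
    (\pd_{t}^{2}-\pd_{r}^{2}+\Lambda_{k}+r^{-2})U=(1-\gamma)r^{-2}U+F_{j},
  \end{equation*}
  where
  \begin{equation*}
    \|F_{j}\|_{L^{2}(Y)}\leq C_{j}r^{-1-\epsilon}\big(\|U_{t}\|_{L^{2}(Y)}
    +\|U_{r}\|_{L^{2}(Y)}+r^{-1}\|U\|_{H^{1}(Y)}\big).
  \end{equation*}
  For $s\leq s_{1}$ and a large $R'$, define
  \begin{equation*}
    E(t)=\int_{\max\{R,t-s\}}^{R'-t}\int_{Y}\big(|U_{t}|^{2}+|U_{r}|^{2}
    +|d_{\omega}U|_{k}^{2}+r^{-2}|U|^{2}\big)\,d\omega\,dr
  \end{equation*}
  for as long as the interval of integration is nonempty. The null
  boundaries $r=t-s$ and $r=R'-t$ make nonpositive contributions to
  $E'$. The boundary $r=R$ is present only for $t\leq R+s$, and the flux
  through it is bounded because $u$ is smooth. Thus
  \begin{equation*}
    E'(t)\leq\left(\frac{3|1-\gamma|}{1+t}
      +\frac{C_{j}}{(1+t)^{1+\epsilon}}\right)E(t)
    +C_{j}\mathbf{1}_{\{t\leq R+s\}}.
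  \end{equation*}
  The last term is absent for $s<-R$, and
  $E(0)\leq C_{j,N}\langle s\rangle^{-N}$. By Gronwall's inequality,
  \begin{equation*}
    E(t)\leq C_{j,N}(1+t)^{3|1-\gamma|}\langle s\rangle^{-N},
  \end{equation*}
  uniformly in $R'$. Note that the power of $t$ does not depend on $j$.

  The same bound holds with $u_{t}$ in place of $u$, and the equation
  then controls $u_{rr}$. Given $(t,r)\in\cD$, we take $s=t-r$ and apply
  the Sobolev inequality on $[r,r+1]$ to obtain the pointwise bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
  Let $u_{\pm}=u_{t}\pm u_{r}$ and suppose that $u,u_{\pm}\in\cA^{m}$.
  The equation gives
  \begin{equation}
    \label{eq:transport}
    (\pd_{t}+\pd_{r})u_{-}=(\pd_{t}-\pd_{r})u_{+}\in\cA^{m+1+\epsilon}.
  \end{equation}

  The ingoing segment from $(0,t+r)$ to $(t,r)\in\cD$ lies in $\cD$.
  Along it the radius stays between $r$ and $3r$, while the retarded time
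  increases at a constant rate to its final value $t-r$. Hence a function
  $f$ with rapidly decaying initial values lies in $\cA^{m'}$ whenever
  $(\pd_{t}-\pd_{r})f$ does. It follows that
  $u_{+}\in\cA^{m+1+\epsilon}$, and that $u\in\cA^{m+\epsilon}$ as soon
  as $u_{-}\in\cA^{m+\epsilon}$.

  If $m+\epsilon<0$, we integrate~\eqref{eq:transport} along the outgoing
  ray $t-r=s$, starting from $r=\max\{R,-s\}$, and find that
  $u_{-}\in\cA^{m+\epsilon}$. By Lemma~\ref{lem:rough} we may begin with
  a negative $m\in\epsilon(\mathbb{Z}+\frac12)$, and after finitely many
  steps we reach $m=-\epsilon/2$.

  If $m+\epsilon>0$, then~\eqref{eq:transport} is integrable along
  outgoing rays. So $u_{-}$ has a limit along each of them, while $u_{+}$
  tends to zero. This shows that $\rad_{+}u$ exists and is half the limit
  of $u_{-}$. If it vanishes, we integrate~\eqref{eq:transport} from
  infinity and again obtain $u_{-}\in\cA^{m+\epsilon}$. By induction,
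  $u\in\cA^{m}$ for every $m$.
\end{proof}

\section{An energy estimate modulo polynomials}
\label{sec:estimate}

In this section we prove the main estimate, followed by two lemmas that
turn it into a statement about supports. We assume only~\eqref{eq:convex}
and~\eqref{eq:lot}, and we take $R$, $L$, and $\Omega$ as in
Section~\ref{sec:coords}.

\begin{proposition}
  \label{prop:main}
  There is an integer $\beta\geq2$, depending only on $P$, $R$, and $L$,
  with the following property. Suppose that $w\in C^{\infty}(\Omega)$
  vanishes near $r=R$ and that $w,w_{t},w_{r}$ are rapidly decreasing in
  $L^{2}$ on $\Omega$. Then for every integer $a\geq0$,
  \begin{equation}
    \label{eq:main}
    \int_{\sigma_{0}}^{\infty}\rho^{2\beta-1}[w]_{a,\beta}^{2}\,d\sigma
    \leq\int_{\sigma_{0}}^{\infty}\rho^{2\beta+4}[Pw]_{a,\beta+1}^{2}\,d\sigma.
  \end{equation}
\end{proposition}

\begin{proof}
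  Let $\Pi$ be the orthogonal projection onto $\cP_{a}$ for
  $\langle\cdot,\cdot\rangle_{\beta}$. It acts in $y$ alone and does not
  depend on $\sigma$. Set
  \begin{equation*}
    v=(1-\Pi)\rho^{\beta}w.
  \end{equation*}
  Then $v$ is smooth, vanishes near $\sigma=\sigma_{0}$, and satisfies
  $\|v\|_{\beta}=\rho^{\beta}[w]_{a,\beta}$.

  We use two properties of $v$. First, since the coefficients of $P$ do
  not depend on $t$, it maps functions that are polynomials in $t$ of
  degree less than $a$ to functions of the same kind. Polynomials in $t$
  are the same as polynomials in $y$, so
  \begin{equation}
    \label{eq:invariant}
    [Qv]_{a,\beta+1}=\rho^{\beta+2}[Pw]_{a,\beta+1}.
  \end{equation}
  Second, $\Pi$ commutes with $\pd_{\sigma}$, so $v_{\sigma}$ is
  orthogonal to $\cP_{a}$. For every $p\in\cP_{a}$ we thus have
  $\langle Qv,v_{\sigma}\rangle_{\beta}=\langle Qv-p,v_{\sigma}\rangle_{\beta}$,
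  and therefore
  \begin{equation}
    \label{eq:orthogonal}
    |\langle Qv,v_{\sigma}\rangle_{\beta}|\leq
    [Qv]_{a,\beta+1}\,\|v_{\sigma}\|_{\beta-1}.
  \end{equation}

  Let $H=\|\rho|d_{\omega}v|_{k}\|_{\beta}^{2}$. We define the radial
  energy $\cE$ and a positive companion $\cN$ by
  \begin{align*}
    \cE(\sigma)&=\|v_{\sigma}\|_{\beta}^{2}+\|v_{y}\|_{\beta+1}^{2}
    +(\beta^{2}+\beta-\gamma)\|v\|_{\beta}^{2}-H,\\
    \cN(\sigma)&=\|v_{\sigma}\|_{\beta}^{2}+\|v_{y}\|_{\beta+1}^{2}
    +\beta^{2}\|v\|_{\beta}^{2}+H.
  \end{align*}
  Let $\dot H$ denote the term of $dH/d\sigma$ in which the derivative
  falls on the coefficients $\rho^{2}k^{-1}$. Pairing~\eqref{eq:Q} with
  $v_{\sigma}$ and using~\eqref{eq:TG} gives
  \begin{equation}
    \label{eq:identity}
    \cE'=4\beta\|v_{\sigma}\|_{\beta-1}^{2}-\dot H
    +2\re\langle Qv+Bv,v_{\sigma}\rangle_{\beta}.
  \end{equation}

  Now let $\mu=1-\rho^{-1}$, so that $\frac12\leq\mu\leq1$ and
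  $\mu'=\rho^{-1}$, where primes denote derivatives in $\sigma$. As
  $\rho-1\geq r+L_{0}$, condition~\eqref{eq:convex} shows that
  $\mu^{2}\rho^{2}k^{-1}=(\rho-1)^{2}k^{-1}$ is nonincreasing. Hence
  $\mu\dot H\leq-2\mu'H$, that is,
  \begin{equation*}
    -\mu'H-\mu\dot H\geq\rho^{-1}H.
  \end{equation*}
  If $\beta\geq\gamma$, then~\eqref{eq:identity}
  and~\eqref{eq:orthogonal} imply that
  \begin{align}
    (\mu\cE)'&\geq\rho^{-1}\cN+4\beta\mu\|v_{\sigma}\|_{\beta-1}^{2}
    -2\mu\big([Qv]_{a,\beta+1}+\|Bv\|_{\beta+1}\big)\|v_{\sigma}\|_{\beta-1}
    \notag\\
    \label{eq:monotone}
    &\geq\rho^{-1}\cN+\beta\|v_{\sigma}\|_{\beta-1}^{2}
    -\beta^{-1}\big([Qv]_{a,\beta+1}^{2}+\|Bv\|_{\beta+1}^{2}\big).
  \end{align}

  By~\eqref{eq:lot}, the quantities $\rho b_{0}$, $\rho b_{1}$, and
  $\rho|b|_{k}$ are $O(\rho^{-1/2})$, and $\rho^{2}c-\gamma=O(1/\sigma)$.
  So there is a $C_{0}$, independent of $a$ and $\beta$, with
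  \begin{equation*}
    \|Bv\|_{\beta+1}^{2}\leq C_{0}\big(\rho^{-1}\cN
    +\sigma^{-2}\|v\|_{\beta}^{2}\big).
  \end{equation*}
  Since $v$ vanishes at $\sigma_{0}>0$, Hardy's inequality gives, for
  every $S>\sigma_{0}$,
  \begin{equation*}
    \int_{\sigma_{0}}^{S}\sigma^{-2}\|v\|_{\beta}^{2}\,d\sigma\leq
    4\int_{\sigma_{0}}^{S}\|v_{\sigma}\|_{\beta-1}^{2}\,d\sigma.
  \end{equation*}
  We fix an integer $\beta\geq\max\{2,\gamma,2C_{0}\}$.
  Integrating~\eqref{eq:monotone} and absorbing the term containing $B$,
  we obtain
  \begin{equation}
    \label{eq:integrated}
    \frac12\int_{\sigma_{0}}^{S}\rho^{-1}\cN\,d\sigma\leq(\mu\cE)(S)
    +\frac1\beta\int_{\sigma_{0}}^{S}[Qv]_{a,\beta+1}^{2}\,d\sigma.
  \end{equation}

  It remains to remove the boundary term, and here constants may depend
  on $a$. As $H\geq0$ and $\pd_{y}\Pi$ is bounded,
  \begin{equation*}
    \cE\leq C_{a}\,\rho^{2\beta+2}\big(\|w\|_{0}^{2}+\|w_{t}\|_{0}^{2}
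    +\|w_{r}\|_{0}^{2}\big).
  \end{equation*}
  The right side is integrable in $\sigma$, so it tends to zero along
  some sequence $S\to\infty$. Passing to the limit
  in~\eqref{eq:integrated} and using $\cN\geq\beta^{2}\|v\|_{\beta}^{2}$
  and~\eqref{eq:invariant} proves~\eqref{eq:main}.
\end{proof}

The quotient norm of $w$ controls one moment of $\pd_{y}^{a}w$:

\begin{lemma}
  \label{lem:rodrigues}
  If $w\in C^{\infty}([-1,1]\times Y)$ and $a\geq1$, then
  \begin{equation*}
    \left\|\int_{-1}^{1}(\pd_{y}^{a}w)(1-y^{2})^{a+\beta}\,dy\right\|_{L^{2}(Y)}
    \leq2^{a+\beta+1}\,a!\,[w]_{a,\beta}.
  \end{equation*}
\end{lemma}

\begin{proof}
  As in Rodrigues' formula, write
  $\pd_{y}^{a}(1-y^{2})^{a+\beta}=(1-y^{2})^{\beta}q(y)$. The polynomial
  $q$ has degree $a$ and leading coefficient
  $\pm(2a+2\beta)!/(a+2\beta)!$. For smooth $f$, integration by parts
  gives
  \begin{equation*}
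    \int_{-1}^{1}f^{(a)}(1-y^{2})^{a+\beta}\,dy
    =(-1)^{a}\int_{-1}^{1}fq\,(1-y^{2})^{\beta}\,dy.
  \end{equation*}
  Taking $f=q$ shows that
  \begin{equation*}
    \int_{-1}^{1}q^{2}(1-y^{2})^{\beta}\,dy\leq
    2(a!)^{2}\binom{2a+2\beta}{a}\leq2(a!)^{2}4^{a+\beta}.
  \end{equation*}
  We now take $f=w-p$ with $p\in\cP_{a}$ and apply the Cauchy--Schwarz
  inequality.
\end{proof}

The next lemma is a form of the classical theorem on bounded
moments~\cite{Mik51}. We include the proof, which goes back to
Phragm\'en.

\begin{lemma}
  \label{lem:moments}
  Let $f$ be continuous on $[-1,1]$ and let
  $m_{a}=\int_{-1}^{1}f(y)(1-y^{2})^{a}\,dy$. If
  $\limsup_{a\to\infty}|m_{a}|^{1/a}\leq\kappa$, then $f(y)+f(-y)=0$
  whenever $1-y^{2}>\kappa$.
\end{lemma}

\begin{proof}
  Let $\kappa<\kappa'<\xi<1$, so that $|m_{a}|\leq C(\kappa')^{a}$. For
  positive integers $N$,
  \begin{equation*}
    \int_{-1}^{1}f(y)\left(1-e^{-((1-y^{2})/\xi)^{N}}\right)dy
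    =\sum_{j=1}^{\infty}\frac{(-1)^{j-1}}{j!}\,\xi^{-jN}m_{jN}.
  \end{equation*}
  As $N\to\infty$ the right side tends to zero, and the left side tends
  to the integral of $f$ over $\{1-y^{2}>\xi\}$. Differentiating in $\xi$
  proves the claim.
\end{proof}

\section{The support theorems}
\label{sec:support}

In this section we prove the results stated in the introduction. We use
the following theorem of Tataru~\cite{Tat95}; see also
H\"ormander~\cite{Hor97} and Robbiano--Zuily~\cite{RZ98}. Part (ii) is a
standard consequence of part (i)~\cite{KKL01}.

\begin{theorem}[Tataru]
  \label{thm:tataru}
  Let $(Z,g)$ be a smooth Riemannian manifold.
  \begin{itemize}
  \item[(i)] Let $P_{1}$ be a first order operator on $\R\times Z$ with
    smooth coefficients independent of $t$. Suppose that $u$ is a smooth
    solution of $(\pd_{t}^{2}-\Delta_{g}+P_{1})u=0$ near a point $p$. If
    $u$ vanishes on one side of a smooth noncharacteristic hypersurface
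    through $p$, then $u$ vanishes near $p$.
  \item[(ii)] Suppose that $Z$ is complete and that $U\subset Z$ is open.
    If a smooth solution of $(\pd_{t}^{2}-\Delta_{g})u=0$ on $\R\times Z$
    vanishes on $(-T,T)\times U$, then $u(t,z)=0$ whenever
    $|t|+\dist(z,U)<T$.
  \end{itemize}
\end{theorem}

\subsection{Near spacelike infinity}
\label{sec:uc}

We first show that the solution vanishes outside a hyperboloid.

\begin{proposition}
  \label{prop:hyperboloid}
  Suppose that $P$ satisfies~\eqref{eq:convex} and~\eqref{eq:lot}. Let
  $u$ be a smooth solution of $Pu=0$ in $\W(s_{0})$, and suppose that for
  some $R_{0}$ all the functions $\pd_{t}^{j}u$ and $\pd_{t}^{j}u_{r}$
  are rapidly decreasing in $L^{2}$ on $\W(s_{0})\cap\{r>R_{0}\}$. Then
  for each $s_{1}<s_{0}$ there are $R>|s_{1}|$ and $d>0$ such that
  \begin{equation*}
    u=0\quad\text{where}\quad r\geq R+1\ \text{ and }\ (r+s_{1})^{2}-t^{2}>d^{2}.
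  \end{equation*}
\end{proposition}

\begin{figure}[htp]
  \centering
  \begin{tikzpicture}[scale=0.27]
    \fill[gray!40] (2,1.6) -- (9,8.6) -- (9,8) -- (3,2) -- (3,-2)
    -- (9,-8) -- (9,-8.6) -- (2,-1.6) -- cycle;
    \draw (9,11) -- (2,4) -- (2,-4) -- (9,-11);
    \draw[dashed] plot[domain=-1.63:1.63,samples=40]
    ({1+3*cosh(\x)},{3*sinh(\x)});
    \node[anchor=east] at (2,0) {$r=R$};
    \node[anchor=west] at (9,11) {$t=r+L$};
    \node[anchor=west] at (9,8) {$t=r+s_{1}$};
    \node at (8,0) {$u=0$};
  \end{tikzpicture}
  \caption{The region $\Omega$. The error $P(\chi u)$ is supported in the
    shaded set, and $u$ vanishes to the right of the dashed hyperbola.}
  \label{fig:cone}
\end{figure}

\begin{proof}
  Take $R>\max\{R_{0},|s_{1}|\}$ and $L$ as in Section~\ref{sec:coords},
  and set $d=L-s_{1}$. We choose $L$ so large that
  \begin{equation}
    \label{eq:L}
    L>s_{0},\qquad R+1+L\leq2d.
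  \end{equation}
  Let $\beta$ be given by Proposition~\ref{prop:main}. Choose a smooth
  function $\chi(t,r)$, with bounded derivatives and with support in
  $\{|t|<r+s_{0},\ r>R\}$, which equals $1$ where $|t|\leq r+s_{1}$ and
  $r\geq R+1$. We extend $\chi u$ by zero to $\Omega$. The function
  \begin{equation*}
    F=P(\chi u)=[P,\chi]u
  \end{equation*}
  involves only $u$, $u_{t}$, and $u_{r}$, so it is rapidly decreasing in
  $L^{2}$. For $r>R+1$ it is supported in $\rho-d\leq|t|\leq\rho$ (see
  Figure~\ref{fig:cone}).

  For $a\geq1$ let
  \begin{equation*}
    I^{a}f(t)=\frac{1}{(a-1)!}\int_{0}^{t}(t-\tau)^{a-1}f(\tau)\,d\tau,
    \qquad w_{a}=I^{a}(\chi u).
  \end{equation*}
  The operator $I^{a}$ has norm at most $\rho^{a}$ on $L^{2}(-\rho,\rho)$
  and commutes with $\pd_{r}$, so $w_{a}$ satisfies the hypotheses of
  Proposition~\ref{prop:main}. This is the only place where decay of
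  every order is needed. Because $\pd_{t}$ commutes with $P$, we have
  $\pd_{t}^{a}(Pw_{a}-I^{a}F)=0$, and hence
  \begin{equation*}
    [Pw_{a}]_{a,\beta+1}=[I^{a}F]_{a,\beta+1}.
  \end{equation*}

  We estimate this quantity in two regions; from now on, constants do not
  depend on $a$. If $r>R+1$, only those $\tau$ with $|t-\tau|\leq d$
  contribute to $I^{a}F(t)$ for $|t|\leq\rho$. Young's inequality, applied
  on each half of the interval, gives
  \begin{equation*}
    [I^{a}F]_{a,\beta+1}\leq\|I^{a}F\|_{0}\leq\frac{d^{a}}{a!}\|F\|_{0}.
  \end{equation*}
  If $R\leq r\leq R+1$, let $p\in\cP_{a}$ interpolate $I^{a}F$ at the $a$
  Chebyshev nodes of $[-\rho,\rho]$. The usual error bound
  and~\eqref{eq:L} give
  \begin{equation*}
    |I^{a}F-p|\leq\frac{2(\rho/2)^{a}}{a!}\sup_{|t|\leq\rho}|F|
    \leq C\,\frac{d^{a}}{a!}.
  \end{equation*}
  Proposition~\ref{prop:main} now yields
  \begin{equation}
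    \label{eq:small}
    \int_{\sigma_{0}}^{\infty}\rho^{2\beta-1}[w_{a}]_{a,\beta}^{2}\,d\sigma
    \leq C\left(\frac{d^{a}}{a!}\right)^{2}.
  \end{equation}

  Consider the moments
  \begin{equation*}
    m_{a}(r,\omega)=\int_{-1}^{1}(\chi u)(\rho y,r,\omega)\,
    (1-y^{2})^{a+\beta}\,dy.
  \end{equation*}
  As $\pd_{y}^{a}w_{a}=\rho^{a}\chi u$, Lemma~\ref{lem:rodrigues}
  and~\eqref{eq:small} imply that
  \begin{equation*}
    \int_{\sigma_{0}}^{\infty}\int_{Y}\left(\frac{\rho}{2d}\right)^{2a}
    |m_{a}|^{2}\,d\omega\,d\sigma\leq C.
  \end{equation*}
  Multiplying by $a^{-2}$ and summing over $a$, we see that
  $\limsup|m_{a}|^{1/a}\leq2d/\rho$ for almost every $(r,\omega)$. By
  Lemma~\ref{lem:moments} and continuity, $\chi u$ is odd in $t$ on the
  set where $1-y^{2}>2d/\rho$. Since $\rho-d=r+s_{1}$, this is the set
  where $(r+s_{1})^{2}-t^{2}>d^{2}$, and $\chi=1$ on it when $r\geq R+1$.

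  The same argument, with the same $R$ and $d$, applies to the solution
  $u_{t}$. Thus $u$ and $u_{t}$ are both odd in $t$ on the set in the
  statement. The derivative of an odd function is even, so $u_{t}=0$
  there, and then $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uc}]
  We first reduce to the situation of Proposition~\ref{prop:hyperboloid}.
  Let $u^{\delta}$ be the convolution of $u$ in $t$ with a standard
  mollifier supported in $(-\delta,\delta)$. It solves $Pu^{\delta}=0$ in
  $\W(s_{0}-\delta)$, and each $U_{j}=\pd_{t}^{j}u^{\delta}$ is locally
  square integrable and rapidly decreasing in $L^{2}$ for $r>R$. The
  operator $P-2\pd_{t}^{2}$ is elliptic and
  \begin{equation*}
    (P-2\pd_{t}^{2})U_{j}=-2U_{j+2},
  \end{equation*}
  so $u^{\delta}$ is smooth. We pair this equation with $\eta^{2}U_{j}$,
  where $\eta(t,r)$ is a translate of a fixed bump function with small
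  support. Since $b_{0}$, $b_{1}$, $|b|_{k}$, and $c$ are bounded for
  large $r$, we obtain
  \begin{equation*}
    \|\eta\,\pd_{r}U_{j}\|_{L^{2}}\leq C\big(\|U_{j}\|_{L^{2}(\supp\eta)}
    +\|U_{j+2}\|_{L^{2}(\supp\eta)}\big),
  \end{equation*}
  uniformly in the translate. Summing, we find that $\pd_{r}U_{j}$ is
  rapidly decreasing in $L^{2}$ on the part of $\W(s_{0}-2\delta)$ where
  $r$ is large. As $\delta$ is arbitrary, we may assume that $u$ itself
  satisfies the hypotheses of Proposition~\ref{prop:hyperboloid}.

  Now let $r_{*}>r_{0}$ and $|t_{*}|<r_{*}+s_{0}$, and set
  \begin{equation*}
    K=\supp u\cap\{|t-t_{*}|\leq r-r_{*}\}.
  \end{equation*}
  Put $s_{2}=|t_{*}|-r_{*}$ and choose $s_{1}\in(s_{2},s_{0})$. On $K$ we
  have $|t|\leq r+s_{2}$. By Proposition~\ref{prop:hyperboloid}, each
  point of $K$ satisfies either $r\leq R+1$ or
  $(r+s_{1})^{2}-(r+s_{2})^{2}\leq d^{2}$. Hence $K$ is compact.

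  Suppose that $f=(r-r_{*})^{2}-(t-t_{*})^{2}$ has a positive maximum on
  $K$, attained at $p$. Near $p$, the solution vanishes where $f>f(p)$.
  The level set of $f$ through $p$ is noncharacteristic because
  $f_{r}^{2}-f_{t}^{2}=4f>0$. By Theorem~\ref{thm:tataru}(i), $u$
  vanishes near $p$, which is a contradiction. So $u=0$ where
  $|t-t_{*}|<r-r_{*}$, and these sets cover $\W(s_{0})$.
\end{proof}

\subsection{On asymptotically conic ends}
\label{sec:conic}

We now obtain a support theorem that allows potentials and long-range
metrics, and we deduce Theorem~\ref{thm:support} from it.

\begin{theorem}
  \label{thm:end}
  Suppose that $g$ and $V$ satisfy~\eqref{eq:geom}. Let $u$ be a smooth
  solution of $(\pd_{t}^{2}-\Delta_{g}+V)u=0$ in $\W(s_{0})$ whose Cauchy
  data, together with all their derivatives, are $O(r^{-N})$ for every
  $N$. Then the limits~\eqref{eq:rad} exist for $\pm s<s_{0}$. If they
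  vanish there, then $u=0$ in $\W(s_{0})$.
\end{theorem}

\begin{proof}
  The function $Ju$ is annihilated by the operator~\eqref{eq:conjugate},
  which satisfies~\eqref{eq:convex}, \eqref{eq:lot},
  and~\eqref{eq:conic}. Moreover $r^{-(n-1)/2}J\to1$. We apply
  Proposition~\ref{prop:decay}, and then Theorem~\ref{thm:uc} on
  $\W(s_{1})$ for each $s_{1}<s_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
  Suppose first that $\phi$ and $\psi$ lie in the Fr\'echet space
  $\mathcal{S}(X)$ of smooth functions vanishing to infinite order at
  $\pd X$. The limits~\eqref{eq:rad} exist by Theorem~\ref{thm:end}, and
  for each $(s,\omega)$ they depend continuously on the data by the
  Banach--Steinhaus theorem. Compactly supported functions are dense in
  $\mathcal{S}(X)$, so these limits agree almost everywhere with the
  radiation fields defined on the energy space.

  The function $d_{Y}$ is $1$-Lipschitz. If (b) holds, then finite speed
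  of propagation gives $u=0$ where $|t|+d_{Y}<s_{0}$, and (a) follows.
  Conversely, if (a) holds, then $u=0$ in $\W(s_{0})$ by
  Theorem~\ref{thm:end}. For large $R$ we apply
  Theorem~\ref{thm:tataru}(ii) with $U=\{r>R\}\times Y$ and $T=R+s_{0}$.
  As $\dist(z,U)=d_{Y}(z)+R$ for $z\notin U$, we find that $u=0$ where
  $|t|+d_{Y}<s_{0}$. This gives (b).

  For general data, let $u^{\delta}$ again be the mollification in $t$ of
  the solution of~\eqref{eq:IVP}. By the local energy inequality,
  $r^{N}u(t)$ is bounded in $L^{2}$ for $|t|\leq1$. Hence
  $r^{N}\pd_{t}^{j}u^{\delta}(0)\in L^{2}$ for all $j$ and $N$. We have
  $\Delta_{g}^{j}u^{\delta}=\pd_{t}^{2j}u^{\delta}$, and $g$ has bounded
  geometry, so interior elliptic estimates show that the data of
  $u^{\delta}$ lie in $\mathcal{S}(X)$. The radiation fields of
  $u^{\delta}$ are the mollifications in $s$ of those of $u$. Each of (a)
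  and (b) for $u$ therefore implies the same statement for $u^{\delta}$,
  with $s_{0}-\delta$ in place of $s_{0}$. We apply the case already
  proved and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
  The solution with data $(0,\psi)$ is odd in $t$, so
  $\rad_{-}(0,\psi)(s,\omega)=\rad_{+}(0,\psi)(-s,\omega)$. The claim is
  then Theorem~\ref{thm:support} with $Y=\pd X$ and $s_{0}=-1/x_{0}$.
\end{proof}

\begin{remark}
  The last condition in~\eqref{eq:geom} is one-sided. It holds, for
  instance, if $h=(1-Mr^{-1}\log r)h_{0}$ with $M\geq0$, which is the
  behavior produced by a nonnegative mass. Our argument does not cover
  $M<0$, or stationary metrics that are not static.
\end{remark}

\subsection{Counterexamples}
\label{sec:counter}

We finish by showing that the hypotheses cannot be dropped. The first
statement extends the Euclidean examples in~\cite{Hel99}.

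\begin{proposition}
  \label{prop:finite}
  Let $(X,g)$ be a scattering manifold. There is an $s_{0}$ such that,
  for every $N$, some smooth function $\psi=O(r^{-N})$ in $L^{2}$ has
  noncompact support and satisfies $\rad_{+}(0,\psi)=0$ for $s<s_{0}$.
\end{proposition}

\begin{proof}
  We may assume that $N$ is large. Fix a small coordinate ball $U$ with
  connected complement. The operator $r^{2}\Delta_{g}$ is elliptic and
  asymptotically translation invariant in $\log r$. It is therefore
  Fredholm on Sobolev spaces with weight $r^{\alpha}$ for all $\alpha$
  outside a discrete set~\cite{LM85}. Consequently, for all $f$ in a
  subspace of finite codimension of $C_{c}^{\infty}(U)$, there is a $\psi$
  with $\Delta_{g}\psi=f$ and $|\psi|+|d\psi|_{g}=O(r^{-N})$.

  If $\psi$ has compact support, then it vanishes outside $U$ by elliptic
  unique continuation, and $f$ is orthogonal to every function harmonic
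  near $\overline{U}$. These are infinitely many independent conditions
  on $f$, so some $\psi$ has noncompact support.

  Choose $R>1/x_{1}$ with $r<R$ on $U$. The solution with data $(0,\psi)$
  equals $t\psi$ in the part of the collar where $r\geq R+|t|$. For
  $s<-R-1$, its forward radiation field is determined by the data at time
  $T>0$ in $r\geq R+T+1$. If we cut off $(T\psi,\psi)$ between $r=R+T$
  and $r=R+T+1$, the energy of the outer part tends to zero as
  $T\to\infty$. Hence $\rad_{+}(0,\psi)=0$ for $s<-R-1$.
\end{proof}

\begin{remark}
  Let $v=e^{-(\log r)^{2}}$ for $r>e$, so that $v''=Wv$ with
  \begin{equation*}
    W=r^{-2}\big(4(\log r)^{2}+2\log r-2\big)>0.
  \end{equation*}
  Take $b_{0}=b_{1}=0$ and $b=0$ in~\eqref{eq:P}. If $k=r^{2}h_{0}$ and
  $c=W$, then $v$ is a static, rapidly decaying solution. So
  Theorem~\ref{thm:uc} fails for potentials of size $r^{-2}(\log r)^{2}$.
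  If instead $\Lambda_{h_{0}}\varphi=\lambda\varphi$ with $\lambda>0$ and
  $\varphi\neq0$, and we take $k=\lambda W^{-1}h_{0}$ and $c=0$, then
  $v\varphi$ is such a solution. In this case
  $r\pd_{r}k=(2-O(1/\log r))k$, so the constant $2$ in~\eqref{eq:convex}
  cannot be lowered.
\end{remark}

\end{document}
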